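\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Bounds for Secretary Markets with Local Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a secretary market, $m$ firms compete for $n$ applicants who arrive one at
a time. A firm sees only its own values and the fate of its own offers, and
each applicant takes her best offer. Chen, Hoefer, K\"unnemann, Lin and Miao
gave an $O(\log n)$-competitive algorithm for random arrivals, and a lower
bound of $\Omega(\log n/\log\log n)$ for thresholding algorithms. For general
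algorithms, even a constant ratio had not been ruled out.

We determine the optimal ratio over all algorithms, including its leading
constant. With $N=\min\{m,n\}$, it is $(1+o(1))\ln N/\ln\ln N$. It is attained
by a deterministic algorithm that extends to firms with matroid constraints,
and no thresholding algorithm attains it. If the order is adversarial and the
firms first see a random sample of $h$ applicants, the optimal ratio is
$\Theta(\log N+n/h)$, and it is $(1+o(1))\ln N$ when $h=\omega(n/\log N)$.
Given a sample of linear size, one algorithm is asymptotically optimal for
both kinds of order.
\end{abstract}

\section{Introduction}

Most online matching algorithms assume a planner who sees every value and
makes every decision. For applicants who arrive in random order, such a
planner can obtain a $1/e$ fraction of the maximum-weight
matching~\cite{KRTV}. Many markets have no planner. An employer knows what a
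candidate is worth to itself, but not whether anyone else wants her. It finds
out only by making an offer, and the offer is binding.

Chen, Hoefer, K\"unnemann, Lin and Miao~\cite{CHKLM} introduced
\emph{secretary markets with local information} to measure the cost of this
ignorance. There are $m$ firms with one job each, and $n$ applicants arrive in
random order. Every firm sees its own value for the current applicant and
decides whether to make an offer. The applicant accepts the offer of largest
value. The total value of the hires is compared with the maximum-weight
matching.

Chen et al.\ designed an $O(\log n)$-competitive \emph{thresholding}
algorithm: each firm watches a sample, fixes a threshold, and makes an offer
to every later applicant who clears it. They also proved that thresholding
algorithms have ratio $\Omega(\log n/\log\log n)$. To our knowledge these are
the best bounds known. They leave the optimal ratio anywhere between a
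constant and $\log n$, because a firm need not use a fixed threshold. It could,
for instance, probe the competition and adapt to the rejections it receives.

We close this gap. Let $N=\min\{m,n\}$. In random order the optimal
competitive ratio is
\[
(1+o(1))\,\frac{\ln N}{\ln\ln N}.
\]
The upper bound (Theorem~\ref{thm:ro-upper}) lets the threshold fall with
time, in $K\approx\ln N/\ln\ln N$ stages, by a factor $L$ slightly smaller than
$K$ per stage. Consider the stage in which a firm's threshold first drops
below the value of its optimal partner. If the firm has hired by the end of
that stage, it has at least a $1/L$ fraction of that value. Otherwise it makes
the right offer whenever the partner arrives during the stage, which has
probability about $1/K$. The same algorithm works when each firm may hire an
independent set of its own matroid. The threshold has to move: we show that
thresholding algorithms have ratio $\Omega(\log N)$
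(Proposition~\ref{prop:static}).

The matching lower bound (Theorem~\ref{thm:ro-lower}) applies to every
algorithm. It starts from the fact that a firm hears nothing but rejections
until it hires. Its offers are therefore determined by its own values and its
coins. We build markets in which these values are independent of a hidden
boundary. Applicants above the boundary are shared with the other firms and
contribute little in total, while applicants below it accept at once.

We also treat adversarial order, where the firms are first shown a random
\emph{history} of $h$ applicants, as in the sampling model of Kaplan, Naori
and Raz~\cite{KNR}. Here the $\log\log N$ saving disappears, however long the
history is (Theorems~\ref{thm:ao-upper} and~\ref{thm:ao-lower}). Finally, the
firms need not know which kind of order they face. A threshold that starts at
a random height and falls slowly has the optimal leading constant in both
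settings (Theorem~\ref{thm:both}). Table~\ref{tab:results} summarizes the
bounds.

\begin{table}[ht]
\centering
\caption{Optimal competitive ratios, where $N=\min\{m,n\}$.}
\label{tab:results}
\medskip
\begin{tabular}{llll}
\toprule
Order & History & Optimal ratio & Reference\\
\midrule
random & any $h\ge0$ & $(1+o(1))\ln N/\ln\ln N$
  & Theorems~\ref{thm:ro-upper}, \ref{thm:ro-lower}\\
adversarial & $h=\omega(n/\log N)$ & $(1+o(1))\ln N$
  & Theorems~\ref{thm:ao-upper}, \ref{thm:ao-lower}\\
adversarial & any $h\ge1$ & $\Theta(\log N+n/h)$
  & Corollary~\ref{cor:ao}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further Related Work}

The closest work is that of Chen et al.~\cite{CHKLM}. Their $O(\log n)$ bound
also covers a general sampling model and firms with matroid constraints, and
they obtain constant ratios when the values of different firms are
stochastically independent. For a history of linear size, the order of
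magnitude in our Theorem~\ref{thm:ao-upper} is essentially theirs. What we add
in that setting is the leading constant and a lower bound for all algorithms.
From Kaplan et al.~\cite{KNR} we use the history model, their rule of waiting
for a value that beats the history, and their lower bound for a single firm.

Several other ingredients are standard. Random thresholds on a logarithmic
scale were used for the matroid secretary problem by Babaioff, Immorlica and
Kleinberg~\cite{BIK}. Thresholds and prices that fall with time appear in the
prophet secretary problem~\cite{EHLM} and in dynamic pricing~\cite{CHK}. Our
hard instances draw the hidden boundary from an equal-revenue distribution.

With a single firm, random order allows the ratio $e$, both for one
job~\cite{Dynkin} and, by recent work, for any matroid~\cite{ABHHMS}. The
growing ratios in this paper are thus caused by the lack of coordination.
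Equilibria among employers who rank the applicants alike are studied
in~\cite{IKM,KL}. Here the values are arbitrary and the firms follow a
prescribed protocol.

\subsection{Organization of the paper}

Section~\ref{sec:ao} defines the market with adversarial arrivals and proves
matching bounds for it. It also sets up the family of instances behind all our
lower bounds. Section~\ref{sec:ro} gives the algorithm and the lower bound for
random arrivals. Section~\ref{sec:both} analyzes one algorithm under both
kinds of order, and Section~\ref{sec:discussion} lists remaining questions.

\section{Adversarial Order}\label{sec:ao}

The \emph{adversarial-order market with a history of size $h$} is the
following game.
\begin{enumerate}
\item An adversary chooses $m$ firms, $n+h$ named applicants, and a value
$w(u,v)\ge0$ for every firm $u$ and applicant $v$.
\item A uniformly random list $H$ of $h$ distinct applicants is drawn. Each
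firm sees their names and its own values for them. The other $n$ applicants
form the \emph{online set} $O$.
\item Knowing $H$, but not the firms' coins, the adversary orders $O$ as
$c_1,\dots,c_n$.
\item In round $t$, each firm $u$ sees the name of $c_t$ and the value
$w(u,c_t)$. If $u$ has not yet hired, it may make an offer. The applicant
accepts the offer of largest value, if there is one. Each firm that made an
offer learns whether it was accepted, and no firm learns anything else.
\end{enumerate}
An applicant breaks ties by a fixed order on the firms. A firm \emph{ranks}
applicants by decreasing value and breaks ties by name. An algorithm gives
each firm a strategy, which may depend on $m$, $n$ and $h$. Our lower bounds
allow the firms to share random bits, and our algorithms do not need this.

Let $\ALG$ be the total value of the hires, and let $\OPT$ be the maximum
weight of a matching between the firms and $O$. An algorithm is
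\emph{$c$-competitive} if $\E[\OPT]\le c\,\E[\ALG]$ against every adversary.
We write $Y_u$ for the value that firm $u$ obtains, and $Z_v$ for the value at
which applicant $v$ is hired, or $0$ if she is not. Then
\begin{equation}\label{eq:accounting}
\ALG=\sum_u Y_u=\sum_v Z_v,
\qquad\text{and}\qquad
Z_v\ge w(u,v)\ \text{ whenever $u$ makes an offer to $v$.}
\end{equation}

Throughout, $N=\min\{m,n\}$ exceeds a large absolute constant, and $o(1)$
refers to $N\to\infty$. We use the parameters
\[
\delta=\frac1{\ln\ln N},\qquad s=\lceil\delta n\rceil,\qquad
L=\delta^4\ln N,\qquad \Lambda=\ln\frac{NL}{\delta}.
\]
They satisfy $\delta\le s/n\le2\delta$, $\Lambda=(1+o(1))\ln N$ and
$\ln L=(1-o(1))\ln\ln N$.

\subsection{A Random Threshold}

Let $h\ge1$, and put
\[
h'=\min\{h,s\},\qquad p=\frac{h'}{n+h'},\qquad
\eta=\min\Bigl\{\frac14,\ \frac1{\sqrt{p\ln N}}\Bigr\},\qquad
\Lambda'=(1+\delta)\Lambda .
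\]
Each firm runs Algorithm~\ref{alg:random} with its own independent coins. The
slow decrease of the threshold is of no use in this section, but we will need
it in Section~\ref{sec:both}.

\begin{algorithm}[ht]
\caption{Strategy of firm $u$, followed until it hires}\label{alg:random}
\begin{algorithmic}[1]
\State $H'\gets$ the first $h'$ entries of $H$, and
       $M_u\gets\max_{v\in H'}w(u,v)$
\State choose one of three modes, with probabilities $\eta$, $\eta$ and
       $1-2\eta$:
\State \quad\emph{silent mode:} make no offers
\State \quad\emph{record mode:} make an offer to $c_t$ if she ranks above all
       of $H'$
\State \quad\emph{threshold mode:} draw $X$ uniformly from
       $[-\delta\Lambda,\Lambda]$, and make an offer to $c_t$ if
       \[w(u,c_t)\ \ge\ \theta_u(t):=M_u\exp(-X-\delta\Lambda t/n)\]
\end{algorithmic}
\end{algorithm}

For every round $t$, the exponent $X+\delta\Lambda t/n$ is uniform on an
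interval of length $\Lambda'$ that contains $[0,\Lambda]$.

We condition on the last $h-h'$ entries of $H$. This fixes the set
$W=O\cup H'$, and $H'$ is a uniformly random subset of $W$ of size $h'$. Fix a
maximum-weight matching $\mu$ between the firms and $W$, so that
$\OPT\le w(\mu)$ and $M_u\le w(\mu)$. An edge $(u,v)\in\mu$ with $v\in O$ is
\emph{high} if $u$ ranks $v$ above all of $H'$, and \emph{low} otherwise. Let
$w_{\rm high}$ and $w_{\rm low}$ be the total weights of these edges. Each
member of $W$ is online with probability $1-p$, so
\begin{equation}\label{eq:split}
\E[w_{\rm high}]+\E[w_{\rm low}]=(1-p)\,w(\mu)\ge(1-2\delta)\,w(\mu).
\end{equation}

\begin{lemma}\label{lem:high}
$\E[w_{\rm high}]\le\dfrac{2}{\eta p}\,\E[\ALG]$.
\end{lemma}

\begin{proof}
Let $(u,v)\in\mu$, and let $j$ be the position of $v$ in $u$'s ranking of $W$.
The edge is high exactly when the top $j$ applicants all lie in $O$. Given
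this event, the applicant in position $j+1$ lies in $H'$ with probability
$h'/(n+h'-j)\ge p$. Suppose that she does, and that $u$ is in record mode.
Then $u$ makes offers only to its top $j$ applicants. Either it hires one of
them before $v$ arrives, or it makes an offer to $v$. In both cases
$Y_u+Z_v\ge w(u,v)$. Hence
\[
\E[Y_u+Z_v]\ge\eta p\cdot w(u,v)\Pr[(u,v)\text{ is high}].
\]
Sum over $\mu$ and apply~\eqref{eq:accounting}.
\end{proof}

For low edges, charging both endpoints equally would lose a factor of two. The
silent mode lets us charge the applicant only a lower-order amount.

\begin{lemma}\label{lem:low}
$\E[w_{\rm low}]-\delta\,w(\mu)\le\dfrac{\Lambda'+1/\eta}{1-2\eta}\,\E[\ALG]$.
\end{lemma}

\begin{proof}
Fix $H$ and the arrival order. Let $(u,v)$ be a low edge, let $w=w(u,v)\le M_u$,
and let $t$ be the round of $v$. Fix also the coins of all firms except $u$.
Let $z$ be the value of the best offer that $v$ receives when $u$ is silent,
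or $0$ if there is none.

If $z\ge w$, the silent mode gives $\E[Z_v]\ge\eta w$.

Suppose that $z<w$, and that $u$ is in threshold mode with $\theta_u(t)\le w$.
If $u$ hires before round $t$, then $Y_u\ge\theta_u(t)$, because the threshold
never rises. Otherwise all its earlier offers were rejected, so the other
firms have seen exactly what they see when $u$ is silent. The offer of $u$ to
$v$ then wins, and again $Y_u\ge\theta_u(t)$. When $w\ge M_ue^{-\Lambda}$ we
conclude that
\[
\E[Y_u]\ge\frac{1-2\eta}{\Lambda'}\int_{\ln(M_u/w)}^{\Lambda}M_ue^{-x}\,dx
=\frac{1-2\eta}{\Lambda'}\bigl(w-M_ue^{-\Lambda}\bigr).
\]
For smaller $w$ the last expression is negative, so it is still a lower bound.

In either case,
\[
\Lambda'\,\E[Y_u]+\frac1\eta\,\E[Z_v]\ge(1-2\eta)\bigl(w-M_ue^{-\Lambda}\bigr),
\]
and this persists after averaging over the other firms' coins. There are at
most $N$ low edges, and $M_ue^{-\Lambda}\le\delta\,w(\mu)/N$. Summing over the
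low edges and averaging over $H$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:ao-upper}
For every $h\ge1$, Algorithm~\ref{alg:random} is $O(\log N+n/h)$-competitive
in adversarial order. If $h=\omega(n/\log N)$, it is
$(1+o(1))\ln N$-competitive.
\end{theorem}

\begin{proof}
By~\eqref{eq:split} and the two lemmas,
\[
(1-3\delta)\,w(\mu)\le
\left(\frac{\Lambda'+1/\eta}{1-2\eta}+\frac2{\eta p}\right)\E[\ALG].
\]
Since $\OPT\le w(\mu)$, we may replace $w(\mu)$ by $\E[\OPT]$ and remove the
conditioning. We have $1/\eta\le4+\sqrt{\ln N}$ and $1/p\le1+n/h+1/\delta$.
Also, $1/(\eta p)\le4/p+\sqrt{(\ln N)/p}\le5/p+\ln N$. This gives the first
claim. If $h=\omega(n/\log N)$, then $p\ln N\to\infty$. Thus $\eta\to0$ and
$1/(\eta p)=\ln N/\sqrt{p\ln N}=o(\ln N)$, which gives the second.
\end{proof}

\subsection{Markets with Hidden Competition}\label{sec:hidden}

All our lower bounds use one random market. It is specified by a finite set
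$G$ of \emph{grades}, a value $a(g)>0$ and a rate $r(g)>0$ for each grade, and
a distribution over subsets of $G$. Write $r(G)=\sum_g r(g)$, which will be at
least $1$. We declare $m'=\lfloor N/r(G)\rfloor-1$ firms \emph{active}. The
other firms value everyone at $0$.

Each of the $n+h$ applicants independently receives grade $g$ with probability
$(m'+1)r(g)/n$, and no grade with the remaining probability. A graded applicant
also receives an \emph{owner}, chosen uniformly among the active firms and one
extra symbol $*$. Each active firm $u$ independently draws a set
$P_u\subseteq G$ from the given distribution. An applicant of grade $g$ is
\begin{itemize}
\item \emph{private} for $u$ if $g\in P_u$ and her owner is $u$;
\item \emph{shared} for $u$ if $g\notin P_u$ and her owner is $*$.
\end{itemize}
In these two cases she is \emph{visible} to $u$, and $u$ values her at $a(g)$.
All other values are $0$. The arrival order is either uniformly random or a
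function of the grades and names of the online applicants. Every outcome is a
legal instance, so a $c$-competitive algorithm satisfies
$\E[\OPT]\le c\,\E[\ALG]$ on the random market as well.

The \emph{dry run} of firm $u$ is the execution of its strategy, on the same
input and coins, in which every offer is reported as rejected. Let $F_u$ be the
value of the first private applicant to whom $u$ makes an offer in its dry run,
or $0$ if there is none.

\begin{lemma}\label{lem:hidden}
The following hold for every algorithm and every active firm $u$.
\begin{enumerate}
\item[(a)] The grades of all applicants, the set of applicants visible to $u$,
the history, the arrival order and the coins are jointly independent of $P_u$.
In particular, so is the dry run of $u$.
\item[(b)] Given $P_u$ and $g\in P_u$, some online applicant of grade $g$ is
private for $u$ with probability at least $1-e^{-r(g)}$. No applicant is
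private for two firms.
\item[(c)] $\E[\ALG]\le\sum_{g}r(g)a(g)+\sum_{u\ \mathrm{active}}\E[F_u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the grades and $P_u$, exactly one of the $m'+1$ possible owners makes a
graded applicant visible to $u$. These applicants are therefore visible
independently with probability $1/(m'+1)$, whatever $P_u$ is. The history, the
order and the coins do not depend on the owners or on $P_u$. This proves (a).

Each online applicant independently has a prescribed grade $g$ and a prescribed
owner with probability $r(g)/n$. This proves (b). It also shows that the hires
of applicants owned by $*$ contribute at most $\sum_g r(g)a(g)$ in expectation.

Every other hire of positive value is of a private applicant. The real run of
$u$ agrees with its dry run up to its first accepted offer. An offer to a
private applicant is always accepted, since all other firms value her at $0$.
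So if $u$ hires a private applicant, her value is $F_u$. This proves (c).
\end{proof}

\begin{theorem}\label{thm:ao-lower}
For every $h\ge0$, every algorithm has competitive ratio at least
$(1-o(1))\ln N$ in adversarial order.
\end{theorem}

\begin{proof}
Let $\varepsilon=1/\ln N$, and let $J$ be the largest integer with
$(1+\varepsilon)^J\le N/\ln^7N$. Take $G=\{0,\dots,J\}$ with
$a(k)=(1+\varepsilon)^k$ and $r(k)=\ln N$. Let $P_u=\{0,\dots,B_u\}$, where
$B_u\in G$ satisfies $\Pr[B_u\ge k]=1/a(k)$ for $k\in G$. The ungraded
applicants arrive first. The others follow in order of increasing grade, with
ties broken by name.

We have $r(G)\le2\ln^3N$. Thus $m'=\Omega(N/\ln^3N)$, and
$\sum_g r(g)a(g)\le2N/\ln^4N=o(m')$.

Let $\kappa$ be the grade of the first visible applicant to whom $u$ makes an
offer in its dry run. If there is no such applicant, then $F_u=0$. Otherwise,
since grades only increase, $F_u$ equals $a(\kappa)$ when $\kappa\le B_u$ and
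$0$ when $\kappa>B_u$. By Lemma~\ref{lem:hidden}(a), $\kappa$ is independent of
$B_u$, so $\E[F_u]\le1$. Hence $\E[\ALG]\le(1+o(1))m'$.

On the other hand,
\[
\E[a(B_u)]=1+\sum_{k=1}^J\frac{a(k)-a(k-1)}{a(k)}
=1+\frac{J\varepsilon}{1+\varepsilon}=(1-o(1))\ln N .
\]
Match each active firm to a private applicant of grade $B_u$ when there is one.
By Lemma~\ref{lem:hidden}(b), this gives $\E[\OPT]\ge(1-o(1))m'\ln N$.
\end{proof}

A market in which only one firm has nonzero values is the adversarial-order
secretary problem with a sample. For that problem and every $h\ge1$, Kaplan et
al.~\cite{KNR} proved that no algorithm guarantees more than a fraction
$h/(n+h-1)$ of the expected optimum.\footnote{Their player sees an unordered
history without names. She can generate random names and a random order of the
history herself, so these give no extra power.} Together with
Theorems~\ref{thm:ao-upper} and~\ref{thm:ao-lower}, this covers all history
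sizes.

\begin{corollary}\label{cor:ao}
For $h\ge1$, the optimal competitive ratio in adversarial order is
$\Theta(\log N+n/h)$.
\end{corollary}

\section{Random Order}\label{sec:ro}

The \emph{random-order market} is the game of Section~\ref{sec:ao} with its
third step replaced: $c_1,\dots,c_n$ is now a uniformly random ordering of $O$.
The case $h=0$ is the model of Chen et al.

\subsection{A Falling Threshold}

We prove the upper bound in a more general setting. Each firm has a matroid on
the applicants and can test independence among those it has seen. It may make
an offer only if the applicant and its earlier hires form an independent set.
We then call the applicant \emph{feasible}. Loops are given value $0$. Now
$Y_u$ is the total value of the hires of $u$, and $\OPT$ is the best value of
an assignment of disjoint independent sets to the firms. Note
that~\eqref{eq:accounting} still holds.

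In this subsection, $N\le n$ is any known bound on the number of applicants in
such an assignment. One may always take $N=n$, and $N=\min\{m,n\}$ when each
firm has one job. Put
\[
K=\left\lceil\frac{\Lambda}{\ln L}\right\rceil=(1+o(1))\frac{\ln N}{\ln\ln N},
\qquad
\ell=\left\lfloor\frac{n-3s}{K}\right\rfloor .
\]
Then $L^K\ge N/\delta$ and $n/\ell=(1+o(1))K$.

\begin{algorithm}[ht]
\caption{Strategy of firm $u$ in random order}\label{alg:falling}
\begin{algorithmic}[1]
\State \emph{sample:} make no offers in the first $s$ rounds, and set
       $M_u\gets\max_{t\le s}w(u,c_t)$
\State \emph{record phase:} in the next $s$ rounds, make an offer to each
       feasible applicant who ranks above the whole sample
\For{$k=1,\dots,K$}
\State \emph{stage $k$:} in the next $\ell$ rounds, make an offer to each
       feasible applicant of value at least $\theta_{u,k}:=M_u/L^k$
\EndFor
\State make no offers in the remaining rounds
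\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:falling} ignores the history, so we condition on $O$. Fix an
optimal assignment $\mu$, viewed as a set of edges. Let
$j_0=\lceil\delta^{-1}\ln(1/\delta)\rceil$. An edge $(u,v)\in\mu$ is a
\emph{top} edge if $v$ is among the $j_0$ applicants of $O$ that $u$ ranks
highest. Any other edge of $\mu$ is \emph{regular} if $v$ is not in the sample
and $\theta_{u,K}\le w(u,v)\le M_u$. Let $w_{\rm top}$ and $w_{\rm reg}$ be the
total weights of these edges. The sample determines which edges are regular.

\begin{lemma}\label{lem:cover}
$w_{\rm top}+\E[w_{\rm reg}]\ge(1-4\delta)\,\OPT$.
\end{lemma}

\begin{proof}
Let $(u,v)\in\mu$ be an edge that is not a top edge. The applicant $v$ is in the
sample with probability $s/n\le2\delta$. If $w(u,v)>M_u$, then the sample
misses the top $j_0$ applicants of $u$. This has probability at most
$(1-s/n)^{j_0}\le\delta$. Finally, $M_u\le\OPT$, so an edge of weight below
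$\theta_{u,K}$ weighs at most $\delta\,\OPT/N$. There are at most $N$ such
edges.
\end{proof}

The record phase takes care of the top edges, at a cost that is negligible
compared with $K$.

\begin{lemma}\label{lem:top}
$w_{\rm top}\le\delta^{-5}\,\E[\ALG]$.
\end{lemma}

The proof is a direct calculation, given in Appendix~\ref{app:top}.

For a regular edge $(u,v)$, let $k(v)$ be the smallest $k\ge1$ with
$\theta_{u,k}\le w(u,v)$. Then $w(u,v)\le L\,\theta_{u,k(v)}$. Let $A_u^k$ be
the set of applicants hired by $u$ up to the end of stage $k$. Let $D_u$ be the
set of applicants $v$ such that $(u,v)$ is regular and $A_u^{k(v)}$ spans $v$
in the matroid of $u$. This definition does not refer to the round in which $v$
arrives.

\begin{lemma}\label{lem:blocked}
In every execution, $\sum_{v\in D_u}w(u,v)\le L\,Y_u$.
\end{lemma}

\begin{proof}
The set $\{v\in D_u:k(v)\le k\}$ is independent and is spanned by $A_u^k$, so
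it has at most $|A_u^k|$ members. Every member of $A_u^k$ has value at least
$\theta_{u,k}$. Setting $\theta_{u,K+1}=0$, we get
\begin{align*}
\sum_{v\in D_u}\theta_{u,k(v)}
&=\sum_{k=1}^K(\theta_{u,k}-\theta_{u,k+1})\,
   \bigl|\{v\in D_u:k(v)\le k\}\bigr|\\
&\le\sum_{k=1}^K(\theta_{u,k}-\theta_{u,k+1})\,
   \bigl|\{x\in A_u^K:w(u,x)\ge\theta_{u,k}\}\bigr|\ \le\ Y_u .
\end{align*}
The lemma follows from $w(u,v)\le L\,\theta_{u,k(v)}$.
\end{proof}

Through the other firms, the hires of $u$ may depend on whether $v$ has already
arrived. The next proof needs no control over this dependence, because the
algorithm stops while at least $s$ applicants are still to come.

\begin{lemma}\label{lem:regular}
$\E[w_{\rm reg}]\le(n/\ell+L/\delta)\,\E[\ALG]$.
\end{lemma}

\begin{proof}
Condition on the first $s$ arrivals, and let $(u,v)$ be regular. The applicant
$v$ arrives during stage $k(v)$ with probability $\ell/(n-s)\ge\ell/n$. If she
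does, then either $u$ makes her an offer or its current hires span her.

Let $t$ be a round of stage $k(v)$, and let $\mathcal B_t$ be the event that the
hires of $u$ before round $t$ span $v$. This event is determined by
$c_1,\dots,c_{t-1}$, and it implies $v\in D_u$. Given $c_1,\dots,c_{t-1}$, the
next applicant is uniform among $n-t+1\ge s$ candidates. Therefore
\[
\Pr[c_t=v\text{ and }\mathcal B_t]\le\frac1s\Pr[\mathcal B_t]
\le\frac1s\Pr[v\in D_u].
\]
Summing over the $\ell$ rounds of the stage and using~\eqref{eq:accounting},
\[
\frac\ell n\,w(u,v)\le\E[Z_v]+\frac\ell s\,w(u,v)\Pr[v\in D_u].
\]
Now sum over the regular edges, apply Lemma~\ref{lem:blocked}, and remove the
conditioning. We obtain $(\ell/n)\,\E[w_{\rm reg}]\le(1+\ell L/s)\,\E[\ALG]$.
Multiply by $n/\ell$ and use $n/s\le1/\delta$.
\end{proof}

\begin{theorem}\label{thm:ro-upper}
For every $h\ge0$, the deterministic Algorithm~\ref{alg:falling} is
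$(1+o(1))\ln N/\ln\ln N$-competitive in random order, even when the firms have
arbitrary matroid constraints.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:cover}, \ref{lem:top} and~\ref{lem:regular} give
\[
(1-4\delta)\,\OPT\le\Bigl(\frac n\ell+\frac L\delta+\delta^{-5}\Bigr)\E[\ALG].
\]
Here $n/\ell=(1+o(1))K$ and $K=(1+o(1))\,\delta\ln N$. Both
$L/\delta=\delta^3\ln N$ and $\delta^{-5}$ are $o(K)$.
\end{proof}

\subsection{A Lower Bound for All Algorithms}

We return to firms with one job, and to $N=\min\{m,n\}$. In the market below,
a firm's one valuable private applicant hides among shared applicants of the
same value. Every visible applicant of smaller value is private, so a single
offer that is too low ends the firm's search.

\begin{theorem}\label{thm:ro-lower}
For every $h\ge0$, every algorithm has competitive ratio at least
$(1-o(1))\ln N/\ln\ln N$ in random order.
\end{theorem}

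\begin{proof}
Let $R=\lceil\ln N\rceil$ and $\lambda=\sqrt\delta$, and let $J$ be the largest
integer with $R^{J+4}\le N$. Then $J=(1+o(1))\ln N/\ln\ln N$, and
$J/R=O(\delta)=o(\lambda)$.

We use the market of Section~\ref{sec:hidden}. Each \emph{level}
$k\in\{0,\dots,J\}$ has two grades of value $R^k$: a \emph{rare} grade of rate
$\lambda$ and a \emph{common} grade of rate $R-\lambda$. Each active firm draws
$B_u\in\{1,\dots,J\}$ with $\Pr[B_u=k]=\gamma R^{-k}$, where $\gamma\ge1$ is
the normalizing constant. The set $P_u$ consists of all grades of the levels
below $B_u$ and the rare grade of level $B_u$.

Since $r(G)=(J+1)R\le R^2$, we have $m'=\Omega(N/R^2)$. Consequently,
\begin{equation}\label{eq:shared}
\sum_g r(g)a(g)\le2R^{J+1}\le\frac{2N}{R^3}=o(m'\gamma\lambda).
\end{equation}
Matching each active firm to a private applicant of level $B_u$, when there is
one, shows that
\begin{equation}\label{eq:opt}
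\E[\OPT]\ge m'\sum_{k=1}^J\gamma R^{-k}\cdot R^k(1-e^{-\lambda})
=(1-o(1))\,m'\gamma\lambda J .
\end{equation}

Fix an active firm $u$, and consider the offers that it makes to visible
applicants in its dry run. Call such an offer \emph{leading} if no earlier one
went to a lower level. Let $Q_k$ be the number of leading offers at level $k$.
We claim that
\begin{equation}\label{eq:leading}
\sum_{k}\E[Q_k]\le(J+1)+R .
\end{equation}
At most $J+1$ leading offers go to a level lower than all the previous ones.
Every other leading offer goes to an applicant whose level equals the lowest
level offered so far. That level is determined before the applicant arrives.
The firm's values are independent across rounds, and each level is visible in
a given round with probability $R/n$. So the expected number of such arrivals
in $n$ rounds is at most $R$, which proves~\eqref{eq:leading}.

Now condition on $B_u=k$. By Lemma~\ref{lem:hidden}(a), this does not change the
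law of the dry run. All visible applicants below level $k$ are private. Hence
$F_u\le R^{k-1}$ unless a leading offer at level $k$ goes to a rare applicant.
The dry run is determined by the values and names that $u$ sees and by the
coins. Given these, each visible applicant is rare with probability
$\lambda/R$. By the union bound,
\[
\E[F_u\mid B_u=k]\le R^{k-1}+R^k\,\frac\lambda R\,\E[Q_k].
\]
Averaging over $k$ and using~\eqref{eq:leading},
\[
\E[F_u]\le\gamma\left(\frac JR+\frac\lambda R\,(R+J+1)\right)
=(1+o(1))\,\gamma\lambda .
\]
By Lemma~\ref{lem:hidden}(c) and~\eqref{eq:shared},
$\E[\ALG]\le(1+o(1))\,m'\gamma\lambda$. Comparing this with~\eqref{eq:opt}
gives a ratio of at least $(1-o(1))J$.
\end{proof}

Call an algorithm \emph{thresholding} if each firm acts as follows. It watches
a prefix of the input, of a length chosen in advance, without making offers. It
then computes a threshold from what it has seen and from its coins. Until it
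hires, it makes an offer to every later applicant whose value is at least the
threshold. The bound of Chen et al.~\cite{CHKLM} is optimal in this class, so
Theorem~\ref{thm:ro-upper} cannot be obtained within it.

\begin{proposition}\label{prop:static}
For every $h\ge0$, every thresholding algorithm has competitive ratio
$\Omega(\log N)$ in random order.
\end{proposition}

The proof is in Appendix~\ref{app:static}.

\section{One Algorithm for Both Orders}\label{sec:both}

The two lower bounds seem to ask for different strategies. In adversarial
order, the threshold should be spread evenly over the logarithmic scale in
every round. In random order, it has to move. Algorithm~\ref{alg:random} does
both. Its threshold travels only a $\delta$ fraction of the scale, which costs
a factor $1+\delta$ in adversarial order. We show that this is enough movement
for random order.

\begin{theorem}\label{thm:both}
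If $h\ge n/\ln\ln N$, then Algorithm~\ref{alg:random} is
$(1+o(1))\ln N$-competitive in adversarial order and
$(1+o(1))\ln N/\ln\ln N$-competitive in random order.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:ao-upper}. For the second, we keep
the notation of Section~\ref{sec:ao}. Here $h'=s$, so $p\ge\delta/2$ and
$\eta=o(1)$. Lemma~\ref{lem:high} holds for every order, and it gives
\begin{equation}\label{eq:high-ro}
\E[w_{\rm high}]\le O\bigl(\sqrt{(\ln N)/\delta}\bigr)\,\E[\ALG]
=o(\delta\ln N)\,\E[\ALG].
\end{equation}

Condition on $H$. The low edges of weight at most $\delta M_u/N$ weigh at most
$\delta\,w(\mu)$ in total. Let $(u,v)$ be any other low edge, and let
$w=w(u,v)$. If $u$ is in threshold mode, define
\[
I=\{t\le n-s:\ w/L\le\theta_u(t)\le w\}.
\]
In the other modes let $I=\emptyset$. In threshold mode, a round $t\le n-s$
belongs to $I$ exactly when $X+\delta\Lambda t/n$ lies in the interval
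$[\ln(M_u/w),\,\ln(M_u/w)+\ln L]$. This interval is contained in $[0,\Lambda]$.
Therefore
\[
\E\bigl[|I|\bigr]=(1-2\eta)(n-s)\frac{\ln L}{\Lambda'},
\qquad\text{and always}\qquad
|I|\le1+\frac{n\ln L}{\delta\Lambda}.
\]
Since $L=\delta^4\ln N$, $\ln L\le1/\delta$ and $\Lambda\ge\ln N$, the second
bound implies
\[
\frac{L\,|I|}{s}\le\frac{L}{\delta n}+\frac{L\ln L}{\delta^2\Lambda}\le2\delta .
\]

Condition further on the coins of $u$, which fixes $I$. The applicant $v$
arrives in a round of $I$ with probability $|I|/n$. If she arrives in round
$t\in I$, then $u$ makes her an offer unless it has already hired. An earlier
hire has value at least $\theta_u(t)\ge w/L$. As in Lemma~\ref{lem:regular}, and
by Markov's inequality,
\[
\Pr[c_t=v\text{ and $u$ hired before round }t]
\le\frac1s\Pr[Y_u\ge w/L]\le\frac{L\,\E[Y_u]}{s\,w}.
\]
Summing over $t\in I$ gives $w\,|I|/n\le\E[Z_v]+2\delta\,\E[Y_u]$. We now
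average over the coins of $u$, sum over the edges, and average over $H$. This
yields
\[
\E[w_{\rm low}]-\delta\,w(\mu)
\le\frac{(1+2\delta)\,\Lambda'}{(1-2\eta)(1-s/n)\ln L}\,\E[\ALG]
=(1+o(1))\frac{\ln N}{\ln\ln N}\,\E[\ALG].
\]
Combining this with~\eqref{eq:split} and~\eqref{eq:high-ro} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

Without a planner, the loss in a secretary market grows with its size. Neither
adaptivity nor shared randomness nor a long history prevents this. A history
tells a firm how its own values are distributed, but not which of its
applicants are contested. Random order does help, by a factor of $\ln\ln N$,
because it lets a firm try many thresholds one after another.

Our lower bounds use the assumption that a firm hears only about its own
offers. It would be interesting to know whether a constant ratio becomes
possible when every hire and its value are announced. In adversarial order, we
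have not determined the leading constant for firms with matroid constraints, or
for histories of size $O(n/\log N)$.

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:top}}\label{app:top}

Let $(u,v)$ be a top edge, and let $j\le j_0$ be the position of $v$ in $u$'s
ranking of $O$. Consider the event that the applicant in position $j+1$ is in
the sample, that $v$ arrives in the record phase, and that the $j-1$ better
applicants arrive after round $2s$. On this event, $v$ is the only applicant of
the record phase who ranks above the sample. So $u$ has made no earlier offer,
and it makes one to $v$. The event has probability
\[
\frac sn\cdot\frac s{n-1}\prod_{i=0}^{j-2}\frac{n-2s-i}{n-2-i}
\ \ge\ \delta^2\Bigl(1-\frac{2s+j_0}{n}\Bigr)^{j_0}.
\]
Since $n\ge N$, we have $(2s+j_0)/n=(2+o(1))\delta$. The right-hand side is
therefore $\delta^{4+o(1)}\ge\delta^5$. Hence $\E[Z_v]\ge\delta^5w(u,v)$, and we
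sum over the top edges.\qed

\subsection{Proof of Proposition~\ref{prop:static}}\label{app:static}

Use the market of Section~\ref{sec:hidden} with
$J=\lfloor\frac14\log_2N\rfloor-1$, $G=\{0,\dots,J\}$, $a(k)=2^k$ and
$r(k)=4^{J-k}$. Let $P_u=\{0,\dots,B_u\}$, where $B_u\in G$ satisfies
$\Pr[B_u\ge k]=2^{-k}$ for $k\in G$. Both $r(G)$ and $\sum_g r(g)a(g)$ are at
most $2\cdot4^J\le\sqrt N/2$, so $\sum_g r(g)a(g)\le m'$. Every rate is at least
$1$, and $\E[a(B_u)]=1+J/2$. Hence $\E[\OPT]\ge(1-1/e)(1+J/2)\,m'$.

Let $\kappa$ be the smallest grade whose value reaches the threshold of $u$. If
there is none, then $F_u=0$. By Lemma~\ref{lem:hidden}(a), $\kappa$ is
independent of $B_u$, and the applicants after the prefix are independent of
both. If $\kappa>B_u$, then $F_u=0$. Otherwise, the first of these applicants
who is private and has grade at least $\kappa$ has grade $k$ with probability at
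most $r(k)/r(\kappa)=4^{\kappa-k}$. Thus
\[
\E[F_u\mid\kappa]\le2^{-\kappa}\sum_{k\ge\kappa}2^k\,4^{\kappa-k}\le2 .
\]
By Lemma~\ref{lem:hidden}(c), $\E[\ALG]\le3m'$. The ratio is therefore
$\Omega(J)=\Omega(\log N)$.\qed

\end{document}
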